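# Three dimensional smooth transonic flows for the steady Euler equations without the positive acceleration condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weng and Xin proved that a one dimensional transonic flow driven by an external force is structurally stable among irrotational flows in a cylinder, provided that its acceleration at the sonic point is positive. We remove this condition. If the force vanishes to any finite order at the sonic point, a smooth transonic flow exists for all small perturbations of the entrance data and the force in a generic direction. We find its exact rate of convergence to the background flow and prove uniqueness without any smallness assumption on the competitor. For perturbations of the entrance data alone, we decide $H^4$ stability for every smooth force. It fails exactly when the force has a zero of order three and the first Neumann eigenvalue of the cross section does not exceed an explicit number. The main tool is an estimate for equations of Keldysh type which stays uniform as the acceleration tends to zero.

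## 1. Introduction and main results

The subject of this paper is the shock-free passage from subsonic to supersonic speed of a steady isentropic gas under a conservative force:
$$\operatorname{div}(\rho\mathbf u)=0,\qquad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla P=\rho\nabla\Phi .\tag{1.1}$$
Here $\mathbf u=(u_1,u')$ is the velocity, $\rho$ the density, $P=\rho^\gamma$ with $\gamma>1$ the pressure, and $c=c(\rho)=(\gamma\rho^{\gamma-1})^{1/2}$ the sound speed.

The classical theory is described by Bers [3]. Morawetz [8] showed that smooth transonic flows past a profile do not survive general perturbations. Flows which accelerate through a channel behave better, and the known results about them are of two kinds.

In the first kind the acceleration is positive on the sonic set, and the multiplier method of Friedrichs [5] applies. Kuz'min [7] treated the von Kármán equation, Yuan and He [16] an approximate nozzle, Weng and Xin [11] a quasi two dimensional model, and Bae, Duan and Xie [2] the Euler–Poisson system. For (1.1), Weng and Zhou [15] constructed axisymmetric irrotational flows. Weng and Xin [12] then obtained three dimensional irrotational and Beltrami flows in cylinders with arbitrary cross sections. Spiral flows, whose sonic surfaces are not characteristic, are studied in [13] and, with general three dimensional vorticity, in [14].

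In the second kind the acceleration vanishes on the sonic set. Wang and Xin [10] constructed potential flows in de Laval nozzles with sufficiently flat throats, where the sonic curve is the throat itself. Wang [9] studied sonic-supersonic flows in the borderline geometry. These works are confined to the plane. We know of no three dimensional stability result of the second kind.

Let $L_0<0<L_1$, $\bar f\in C^\infty([L_0,L_1])$ and $\bar\Phi=\int_{L_0}^{x_1}\bar f$. Let $(\rho_0,u_0)$ be a subsonic state with $u_0>0$, and put $B_0=\frac12u_0^2+\frac{\gamma}{\gamma-1}\rho_0^{\gamma-1}$. We assume only that
$$x_1\bar f(x_1)>0\ \ (x_1\ne0),\qquad B_0+\bar\Phi(0)=\frac{\gamma+1}{2(\gamma-1)}c_*^2,\quad\text{where } c_*^{\gamma+1}=\gamma(\rho_0u_0)^{\gamma-1}.\tag{1.2}$$

**Lemma 1.1** ([15, Proposition 1.1]). *Under (1.2), the system (1.1) with $\Phi=\bar\Phi$ has a unique continuous one dimensional solution $(\bar\rho,\bar u)$ which equals $(\rho_0,u_0)$ at $L_0$, is subsonic for $x_1<0$, and is supersonic for $x_1>0$.*

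We call this the background flow, with potential $\bar\varphi=\int_{L_0}^{x_1}\bar u$ and Mach number $\bar M$. The force vanishes at $0$ to an order $2m-1$ with $m\in\{1,2,\dots,\infty\}$. The hypothesis $\bar f'(0)>0$ of [12, 15] is the case $m=1$. For $m\ge2$ one has $\bar u'(0)=0$, and we set
$$\kappa=\frac1{c_*}\sqrt{\frac{(\gamma+1)\bar f'''(0)}{12}}.\tag{1.3}$$
Thus $\kappa>0$ if $m=2$, and $\kappa=0$ if $m\ge3$.

Let $\mathbb E\subset\mathbb R^2$ be a bounded connected domain with smooth boundary, and let $\lambda_1$ be its first positive Neumann eigenvalue. Put $\Omega=(L_0,L_1)\times\mathbb E$, $\Omega'=(L_0/2,L_1)\times\mathbb E$ and $\Gamma_w=[L_0,L_1]\times\partial\mathbb E$. For $\mathbf u=\nabla\varphi$ and $\Phi=\bar\Phi+\epsilon\Phi_0$, the problem of [12] is
$$\operatorname{div}(\rho\nabla\varphi)=0\ \text{ in }\Omega,\qquad c^2(\rho)=(\gamma-1)\big(B_0+\Phi-\tfrac12|\nabla\varphi|^2\big),\tag{1.4}$$
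$$\varphi(L_0,\cdot)=\epsilon h_0,\qquad \partial_n\varphi=0\ \text{ on }\Gamma_w.\tag{1.5}$$
We always assume that $\Phi_0\in C^\infty(\overline\Omega)$, $h_0\in C^{2,1/2}(\overline{\mathbb E})$ and $\partial_nh_0=0$ on $\partial\mathbb E$.

A *transonic flow* is any solution $\varphi\in C^{1,1}(\overline\Omega)$ with $\rho>0$ such that $|u_1|\le c$ at $x_1=L_0$ and $u_1\ge c$ at $x_1=L_1$. It need not be close to $\bar\varphi$. We write $\langle\cdot\rangle$ for the mean over $\mathbb E$, and $A\sim B$ if $A/B$ lies between two positive constants. We also put
$$\|\psi\|_{\mathcal X}=\|\psi\|_{C^2(\overline\Omega)}+\|\psi\|_{H^4(\Omega')}.$$

The first result concerns simultaneous perturbations of the force and the entrance data.

**Theorem 1.2.** *Assume (1.2) and $m<\infty$. In each of the following cases there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the problem (1.4)–(1.5) has exactly one transonic flow $\varphi$. It belongs to $C^2(\overline\Omega)$ and satisfies the stated estimates with constants independent of $\epsilon$.*

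*(i) Let $m=1$. Then $\|\varphi-\bar\varphi\|_{\mathcal X}\le C\epsilon$, and the sonic set is a graph $x_1=\xi(x')$ with $\|\xi\|_{C^1}\le C\epsilon$.*

*(ii) Let $m\ge2$ and $\alpha:=\langle\partial_1\Phi_0(0,\cdot)\rangle\neq0$. Put $\delta=(|\alpha|\epsilon)^{1/(2m-1)}$. Then $\varphi\in H^5(\Omega')$ and*
$$\|\nabla(\varphi-\bar\varphi)\|_{L^\infty}\sim\delta^m,\qquad\|\nabla^2(\varphi-\bar\varphi)\|_{L^\infty}\sim\delta^{m-1},\qquad\partial_1u_1\sim(|x_1|+\delta)^{m-1}.\tag{1.6}$$
*The sonic set is a graph $x_1=\xi(x')$ with $\|\xi-x_*\|_{C^1}\le C\delta^{1+\theta}$. Here $x_*$ is the zero of $\bar f+\epsilon\alpha$, so $|x_*|\sim\delta$, and $\theta\in(0,1]$ is any fixed number with $2\kappa\theta<\lambda_1$.*

*(iii) Let $m\ge2$, $\lambda_1>12\kappa$ and $\Phi_0=O(x_1^{2m})$. Then the sonic set is $\{x_1=0\}$, $\|\varphi-\bar\varphi\|_{C^2(\overline\Omega)}\le C\epsilon$, and $|\nabla^j(\varphi-\bar\varphi)|\le C\epsilon|x_1|^{m+1-j}$ a.e. in $\Omega'$ for $j=1,2,3$. If $m\ge3$, then also $\|\varphi-\bar\varphi\|_{\mathcal X}\le C\epsilon$.*

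The second result keeps the force fixed and allows it to vanish to infinite order. Let $\beta>0$ solve $\kappa\beta(\beta+1)=\lambda_1$, with $\beta=\infty$ if $\kappa=0$.

**Theorem 1.3.** *Assume (1.2), $2\le m\le\infty$ and $\Phi_0=0$.*

*(a) Let $\lambda_1>12\kappa$ and $3<\nu<\beta$. For small $\epsilon$ there is a transonic flow which is subsonic for $x_1<0$ and has $\mathbf u=\bar u\mathbf e_1$ for $x_1\ge0$. It satisfies $\|\varphi-\bar\varphi\|_{C^2(\overline\Omega)}\le C\epsilon$ and*
$$|\nabla^j(\varphi-\bar\varphi)|\le C_j\epsilon\,(1-\bar M^2)^{(\nu-j)/2}\quad\text{in }\Omega'\cap\{x_1<0\},\quad j\ge1.\tag{1.7}$$
*It is the only transonic flow if $\bar f$ is monotone near $0$, in particular if $m<\infty$. In any case it is the only one with mass flux $\rho_0u_0|\mathbb E|$ and with $|\mathbf u|\le c$ for $x_1<0$.*

*(b) If $\lambda_1>\frac{63}4\kappa$, this flow satisfies $\|\varphi-\bar\varphi\|_{\mathcal X}\le C\epsilon$ for small $\epsilon$.*

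*(c) Let $\lambda_1\le\frac{63}4\kappa$, and suppose that $h_0$ is not orthogonal to the eigenspace of $\lambda_1$. Then there is $\eta_0>0$ such that, for every $\epsilon>0$, the problem (1.4)–(1.5) has no solution with $\|\varphi-\bar\varphi\|_{\mathcal X}\le\eta_0$.*

**Remark 1.4.** The estimate $\|\varphi-\bar\varphi\|_{\mathcal X}\le C\epsilon$ therefore holds for all entrance perturbations if and only if
$$\bar f'(0)>0\qquad\text{or}\qquad1323\,(\gamma+1)\,\bar f'''(0)<64\,c_*^2\lambda_1^2 .$$
In particular it holds for every background flow with $\bar u\in C^2$.

**Remark 1.5.** The existence statement in Theorem 1.2(i) is [12, Theorem 1.2], up to regularity conventions. That paper takes $\Phi_0\in H^4$, imposes further compatibility conditions, and works in $H^4$ up to the entrance. Its uniqueness is obtained in a small ball around $\bar\varphi$. Case (ii) covers an open dense set of $\Phi_0$, with no restriction on $m<\infty$ or on $\mathbb E$.

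**Remark 1.6.** When $m\ge2$, the conclusion of [12] has to be modified. The rates in (1.6) rule out a bound linear in $\epsilon$. Some condition on $\Phi_0$ is needed as well. For $\Phi_0=x_1^4$ and $h_0=0$, the only transonic flow has $\varphi-\bar\varphi\notin H^4(\Omega')$ for every $\epsilon>0$; see the end of §3.

We do not classify the remaining nongeneric $\Phi_0$, and we do not treat Beltrami flows. We also leave open whether a less regular solution exists when $\Phi_0=0$ and $\lambda_1\le12\kappa$.

The basic energy estimate of [12] loses its coercivity when $\bar u'(0)=0$. We therefore linearize at the one dimensional flow of the tilted force $\bar f+\epsilon\alpha$, whose acceleration is positive but small, and prove estimates which are uniform in the tilt. They use a length scale $\ell$ built from the Mach number, chosen so that commuting the equation with $\ell\partial_1$ produces a term of the right sign. In the subsonic region, a comparison principle for the norms of cross sections gives the necessary decay, and this is where $\lambda_1$ enters. Uniqueness follows from a relative form of the axial momentum balance, in the spirit of the relative entropy method [4].

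In §2 we describe the reference flows and reformulate the problem. Uniqueness is proved in §3, and the linearized problem is solved in §4. The uniform estimate and the proof of Theorem 1.2 occupy §5. Theorem 1.3 is proved in §6. The Appendix treats regularity at the edge of the entrance.

## 2. The reformulation of the transonic irrotational flow problem

We write $\nabla',\Delta'$ for operators in $x'=(x_2,x_3)$, $\psi^\perp=\psi-\langle\psi\rangle$, and $|\cdot|_{\mathbb E}$ for the norm of $L^2(\mathbb E)$. The letters $C$ and $c_0$ denote large and small positive constants.

Let $\Theta:\mathbb R\to(0,\infty)$ be the inverse of
$$t\mapsto\operatorname{sgn}(t-1)\Big(\frac{t^2-1}2+\frac{t^{1-\gamma}-1}{\gamma-1}\Big)^{1/2}.$$
It is smooth, with $\Theta'>0$, $\Theta(0)=1$ and $\Theta'(0)=\sqrt{2/(\gamma+1)}$. Suppose that $V(x_1)$ is smooth and $(x_1-x_*)V'>0$ for $x_1\ne x_*$. By Bernoulli's law, the one dimensional transonic flow with force potential $V$ has velocity
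$$U=c_V\Theta(\sigma/c_V),\qquad\sigma=\operatorname{sgn}(x_1-x_*)\sqrt{V-V(x_*)},\qquad c_V^2=\tfrac{2(\gamma-1)}{\gamma+1}(B_0+V(x_*)).\tag{2.1}$$
Its density $R$ is a constant multiple of $1/U$, and $M^2=(U/c_V)^{\gamma+1}$. Set $K=1-M^2$ and $K_1=(RK)'/R$. Then
$$K'=-(\gamma+1)M^2\frac{U'}U,\qquad K_1=-(1+\gamma M^2)\frac{U'}U.\tag{2.2}$$

A bar refers to $V=\bar\Phi$. If $m<\infty$, then $\bar\sigma$ is $\operatorname{sgn}(x_1)|x_1|^m$ times a smooth positive function.

If $m=\infty$, restrict $g=\bar\sigma^2$ to one side of $0$ and extend it by zero to the other side. The Landau–Kolmogorov inequality on a half line states that $\|g^{(j)}\|_\infty\le C\|g\|_\infty^{1-j/n}\|g^{(n)}\|_\infty^{j/n}$. Since $g$ is monotone, it gives $|g^{(j)}|\le C_{j,n}g^{1-j/n}$ pointwise for all $n>j$. Hence every positive power of $|\bar\sigma|$ is smooth and flat at $0$.

For all $m\ge2$ it follows that
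$$\bar K=-\kappa x_1|x_1|+O(|x_1|^3),\qquad\bar K',\ \bar K_1=-2\kappa|x_1|+O(x_1^2).\tag{2.3}$$

Write $\Phi=V+W$ and $\varphi=\int_{L_0}^{x_1}U+\psi$, so that $\mathbf u=U\mathbf e_1+\nabla\psi$. Equation (1.4) reads $(c^2I-\mathbf u\otimes\mathbf u):\nabla^2\varphi+\mathbf u\cdot\nabla\Phi=0$. Equivalently,
$$\mathcal L_0\psi+b[\psi]:\nabla^2\psi=F[\psi],\qquad\mathcal L_0=K\partial_1^2+K_1\partial_1+\Delta',\tag{2.4}$$
where
$$\begin{aligned}c(R)^2\,b[\psi]&=(\gamma-1)\big(W-U\partial_1\psi-\tfrac12|\nabla\psi|^2\big)I-\mathbf u\otimes\mathbf u+U^2\mathbf e_1\otimes\mathbf e_1,\\ c(R)^2F[\psi]&=U'\Big(\tfrac{\gamma+1}2(\partial_1\psi)^2+\tfrac{\gamma-1}2|\nabla'\psi|^2-(\gamma-1)W\Big)-\mathbf u\cdot\nabla W.\end{aligned}\tag{2.5}$$
If $\partial_n\psi=0$ on $\Gamma_w$, the symmetric matrix $b=b[\psi]$ satisfies
$$b\,n\ \text{ is parallel to } n\ \text{ on }\Gamma_w.\tag{2.6}$$

**Lemma 2.1.** *Let $2\le m<\infty$ and $V=\bar\Phi\pm\delta^{2m-1}x_1$, with $\delta>0$ small. Then $V'$ has a single zero $x_*$, and $|x_*|\sim\delta$. Define*
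$$\ell=(K^2+\delta^{2m})^{1/(2m)}.$$
*With constants independent of $\delta$, one has for $j\ge1$*
$$\begin{gathered}\ell\sim|x_1|+\delta,\qquad U'\sim\ell^{m-1},\qquad K\sim(x_*-x_1)\ell^{m-1},\\|U^{(j)}|+|K^{(j)}|\le C_j\ell^{m-j},\qquad|\ell^{(j)}|\le C_j\ell^{1-j},\end{gathered}\tag{2.7}$$
*and*
$$\|U-\bar u\|_{L^\infty}\sim\delta^m,\qquad\|U'-\bar u'\|_{L^\infty}\sim\delta^{m-1}.\tag{2.8}$$

*Proof.* Near $0$ we have $\bar f'\sim x_1^{2m-2}$, and elsewhere $|\bar f|\ge c_0$. This gives the claim on $x_*$. Put $r=|x_1|+\delta$. Taylor's formula gives $V'=(x_1-x_*)p_0$ and $V-V(x_*)=(x_1-x_*)^2p_1$, where
$$p_i=\int_0^1(1-t)^i\bar f'\big(x_*+t(x_1-x_*)\big)\,dt\sim r^{2m-2},\qquad|p_i^{(j)}|\le C_jr^{2m-2-j}.$$
Hence $\sigma=(x_1-x_*)\sqrt{p_1}$ satisfies $\sigma'=p_0/(2\sqrt{p_1})\sim r^{m-1}$ and $|\sigma^{(j)}|\le C_jr^{m-j}$. Now (2.7) follows from (2.1).

Next, $c_V-c_*=O(\delta^{2m})$, and $\sigma^2-\bar\sigma^2$ is an affine function $\pm\delta^{2m-1}x_1+O(\delta^{2m})$. For $|x_1|\ge2|x_*|$, divide it by $\sigma+\bar\sigma$, which has size $r^m$. This gives
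$$|(\sigma-\bar\sigma)^{(j)}|\le C\delta^{2m-1}r^{1-m-j}\le C\delta^{m-j},\qquad j=0,1.$$
For $|x_1|\le2|x_*|$ the bound $C\delta^{m-j}$ holds for $\sigma^{(j)}$ and $\bar\sigma^{(j)}$ separately. This proves the upper bounds in (2.8). The lower bounds follow by evaluating at $x_1=0$. ∎

**Convention for $m=1$.** In this case we take $V=\bar\Phi$ and fix a small $\delta$ once and for all. We then replace $m$ by $2$ in the definition of $\ell$ and in the estimates of §§4–5. The properties (2.7) hold trivially, since $U'\sim1\sim\ell$.

The following comparison principle will be used twice.

**Lemma 2.2.** *Let $K\ge0$ on $[L_0,t]$, and let $\nu,r_0>0$ and $0<c_0\le\lambda_1$. Let $r$ be a positive $C^2$ function on $[L_0,t]$ such that*
$$K(r^\nu)''+K_1(r^\nu)'\le(\lambda_1-c_0)r^\nu\quad\text{wherever }r\le r_0,$$
*and put $Z=\min\{r,r_0\}^\nu$. Let $v\in C^2([L_0,t]\times\overline{\mathbb E})$ satisfy $\langle v\rangle=0$ and $\partial_nv=0$ on the wall. If $v(t,\cdot)=0$ or $K(t)=0$, then*
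$$\sup\frac{|v|_{\mathbb E}}Z\le\frac{|v(L_0)|_{\mathbb E}}{Z(L_0)}+\frac1{c_0}\sup\frac{|\mathcal L_0v|_{\mathbb E}}Z.$$

*Proof.* Let $z=|v|_{\mathbb E}$. Where $z>0$, the Cauchy–Schwarz and Poincaré inequalities give $Kz''+K_1z'-\lambda_1z\ge-|\mathcal L_0v|_{\mathbb E}$.

Suppose that $z/Z$ attains a positive maximum $A$ at a point other than $L_0$. Let $Z_*$ be whichever of $r^\nu$ and $r_0^\nu$ equals $Z$ there. Then $y=z-AZ_*$ attains its maximum $0$ at this point, so $Ky''+K_1y'\le0$ there. This also holds if the point is $t$, because then $K=0$, $K_1\le0$ and $y'\ge0$. Hence $c_0AZ\le|\mathcal L_0v|_{\mathbb E}$ at that point. ∎

## 3. The uniqueness of accelerating transonic flows

**Proposition 3.1.** *There is $\eta_1>0$, depending only on the background flow, with the following property. Let $\varphi\in C^{1,1}(\overline\Omega)$ solve (1.4)–(1.5) with $|\nabla(\varphi-\bar\varphi)|+|\Phi-\bar\Phi|\le\eta_1$. Suppose that, for some function $g$ which is positive a.e.,*
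$$|\partial_1\mathbf u-g\mathbf u|+|\partial_1\rho+g\rho|\le\eta_1g\quad\text{a.e. in }\Omega.\tag{3.1}$$
*Then $\varphi$ is the only transonic flow.*

For the flow (2.1), the left side of (3.1) vanishes with $g=U'/U$. Since $\partial_1\rho=\rho c^{-2}(\partial_1\Phi-\mathbf u\cdot\partial_1\mathbf u)$, condition (3.1) holds with this $g$ whenever
$$|\nabla\psi|+|W|+\frac{|\partial_1\nabla\psi|+|\partial_1W|}{U'}\quad\text{is uniformly small.}\tag{3.2}$$

*Proof.* Let another transonic flow have velocity $\mathbf v=\mathbf u+\mathbf w$, density $\tilde\rho$, pressure $\tilde P$ and sound speed $\tilde c$. Bernoulli's law confines $\mathbf v$ to a fixed ball. Define
$$\mathcal R=P-\tilde P-\rho\mathbf u\cdot\mathbf w,\qquad T=\mathcal R-w_1(\tilde\rho v_1-\rho u_1).$$
Differentiating with the help of Bernoulli's law, and using $\partial_1\mathbf w=\nabla w_1$, we find
$$\partial_1\mathcal R=S+(\tilde\rho\mathbf v-\rho\mathbf u)\cdot\nabla w_1,$$
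where
$$S=-\big(c^2(\tilde\rho-\rho)+\rho\,\mathbf u\cdot\mathbf w\big)\frac{\partial_1\rho}\rho+(\tilde\rho-\rho)\,\mathbf w\cdot\partial_1\mathbf u.$$
The field $\tilde\rho\mathbf v-\rho\mathbf u$ is divergence free and tangent to the wall. Hence
$$\frac d{dx_1}\int_{\mathbb E}T\,dx'=\int_{\mathbb E}S\,dx'.\tag{3.3}$$

*The interior term.* Replace $(\partial_1\rho,\partial_1\mathbf u)$ by $(-g\rho,g\mathbf u)$ in $S$. By Bernoulli's law the result is $-gQ$, where
$$Q=\tfrac12\tilde\rho|\mathbf w|^2+\tfrac\gamma{\gamma-1}\big(\tilde\rho^\gamma-\rho^\gamma-\gamma\rho^{\gamma-1}(\tilde\rho-\rho)\big).$$
We have $Q\ge c_0|\mathbf w|^2$, by the first term if $\tilde\rho\ge\rho/2$ and by the second otherwise. The coefficients of $\partial_1\rho$ and $\partial_1\mathbf u$ in $S$ are bounded and vanish to second order at $\mathbf w=0$. Thus (3.1) gives $S\le-(c_0-C\eta_1)g|\mathbf w|^2$.

*The entrance.* If $w'=0$, then
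$$T=\int_{u_1}^{v_1}\big(j(t)-j(v_1)\big)\,dt,\tag{3.4}$$
where $j(t)$ is the axial mass flux of the velocity $(t,u')$. The function $j$ increases on the interval where $|t|\le c$ and decreases strictly where $t\ge c$. At $x_1=L_0$ we have $w'=0$, so $T\le0$ there.

*The exit.* First let $\mathbf u=\bar u(L_1)\mathbf e_1$ and $\Phi=\bar\Phi(L_1)$, so that $T=P-\tilde P-\tilde\rho v_1(v_1-u_1)$. We claim that $T>0$ whenever $v_1\ge\tilde c$ and $\mathbf v\ne\mathbf u$, vacuum included.

Fix $\tilde\rho$, which fixes $|\mathbf v|$. Then $T$ is concave in $v_1\in[\tilde c,|\mathbf v|]$. At $v_1=|\mathbf v|$, (3.4) shows that $T>0$ unless $\mathbf v=\mathbf u$. At $v_1=\tilde c$ we have
$$T=P-(\gamma+1)\tilde P+\sqrt\gamma\,u_1\tilde P^{(\gamma+1)/(2\gamma)}.$$
This is concave in $\tilde P$, which ranges between $0$ and the sonic pressure. It equals $P>0$ at $\tilde P=0$, and it is positive at the sonic pressure by (3.4). The claim follows.

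For any state $(\mathbf u,\Phi)$, the function $T$ vanishes to second order at $\mathbf w=0$. At the background state its quadratic part is $\frac12\bar\rho\big((\bar M^2-1)w_1^2+|w'|^2\big)$, which is positive definite. By continuity and compactness, $T\ge0$ on $\{v_1\ge\tilde c\}$ for all nearby states.

Integrating (3.3) over $(L_0,L_1)$ now gives $\int_\Omega g|\mathbf w|^2\le0$. Hence $\mathbf w=0$. ∎

This justifies Remark 1.6. For $\Phi_0=x_1^4$ and $h_0=0$, take as background the flow (2.1) with $V=\bar\Phi+\epsilon x_1^4$. By Proposition 3.1 it is the only transonic flow. Its constant (1.3) is strictly larger than $\kappa$. By (2.3), $(U-\bar u)''$ jumps at $0$, so $\varphi-\bar\varphi\notin H^4(\Omega')$.

## 4. The classical solution to the linearized problem

In §§4–5 the reference flow is that of Lemma 2.1, or of the convention following it. We take $\delta$ so small that $K(L_0/4)\ge c_0\ge4\delta^m$ and $K(L_1)\le-\delta^m$. Consider
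$$\mathcal L\psi:=\mathcal L_0\psi+b:\nabla^2\psi=F\ \text{ in }\Omega,\qquad\psi(L_0,\cdot)=h,\qquad\partial_n\psi=0\ \text{ on }\Gamma_w.\tag{4.1}$$
We assume that $h\in C^{2,1/2}(\overline{\mathbb E})$ with $\partial_nh=0$, and that $b,F\in C^1(\overline\Omega)$ are smooth on $(L_0,L_1]\times\overline{\mathbb E}$. The matrix $b$ is symmetric and satisfies (2.6) and
$$|b|+\ell|\nabla b|\le C\eta\,\ell^m,\tag{4.2}$$
where $\eta$ is small independently of $\delta$.

### 4.1. The energy identity and uniqueness

Put $A=R(\operatorname{diag}(K,1,1)+b)$ and $\mathbf p=-\operatorname{div}(Rb)$, so that $R\mathcal Lv=\operatorname{div}(A\nabla v)+\mathbf p\cdot\nabla v$. By (2.2), (2.7) and (4.2),
$$\partial_1A\le-c_0\ell^{m-1}I,\qquad|\mathbf p|\le C\eta\ell^{m-1}.$$
For $v\in C^2$ with $\partial_nv=0$ on the wall, integration by parts over $\mathbb E$ and (2.6) give
$$\frac d{dx_1}\mathcal T[v]+\mathcal Q[v]=-\int_{\mathbb E}R\,\mathcal Lv\,\partial_1v\,dx',\tag{4.3}$$
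where
$$\mathcal T[v]=\frac12\int_{\mathbb E}\Big(\sum_{i,j=2}^3A_{ij}\partial_iv\,\partial_jv-A_{11}(\partial_1v)^2\Big)dx',$$
$$\mathcal Q[v]=-\int_{\mathbb E}\Big(\tfrac12\partial_1A\nabla v\cdot\nabla v+\partial_1v\ \mathbf p\cdot\nabla v\Big)dx'\ge c_0\ell^{m-1}|\nabla v|_{\mathbb E}^2.$$
Note that $\mathcal T[v]\ge0$ wherever $K\le-\delta^m$, in particular at the exit. If $v(L_0,\cdot)=0$, then $\mathcal T[v]\le0$ at the entrance, and therefore
$$\int_\Omega\ell^{m-1}|\nabla v|^2\le C\int_\Omega\ell^{1-m}|\mathcal Lv|^2.\tag{4.4}$$

### 4.2. The existence of a classical solution

**Lemma 4.1.** *The problem (4.1) has a unique solution $\psi\in C^{2,1/2}(\overline\Omega)$. It is smooth on $(L_0,L_1]\times\overline{\mathbb E}$.*

*Proof.* Uniqueness follows from (4.4). For existence we use the third order regularization and Galerkin scheme of [7], with the extra boundary conditions of [11]. In this proof the constants may depend on $\delta$, $b$, $F$ and $h$.

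Extend $A$, $\mathbf p$ and $RF$ smoothly to $x_1\le L_2$ by a linear extension operator acting in $x_1$ alone. This preserves (2.6). If $L_2>L_1$ is close to $L_1$, the signs of $\partial_1A$, $\mathcal Q$ and $\mathcal T$ persist on $[L_1,L_2]$.

Let $\Pi_n$ be the projection onto the first $n$ Neumann eigenfunctions of $\mathbb E$. We seek $\psi^n=\Pi_n\psi^n$ such that
$$\Pi_n\Big(\tfrac1n\partial_1^3\psi^n+\operatorname{div}(A\nabla\psi^n)+\mathbf p\cdot\nabla\psi^n-RF\Big)=0,$$
with $\psi^n=\Pi_nh$ at $L_0$ and $\partial_1^2\psi^n=0$ at $L_0$ and $L_2$. Testing with $-\partial_1\psi^n$ gives
$$\tfrac1n\|\partial_1^2\psi^n\|_{L^2}^2+\|\psi^n\|_{H^1}^2\le C\big(\|RF\|_{L^2}^2+\|h\|_{H^1}^2\big).$$
This is a linear system of $n$ third order ordinary differential equations with $3n$ boundary conditions. The estimate gives uniqueness, and hence existence.

Write $v_j=\partial_1^j\psi^n$. We claim that for every $j$ and every compact $I\subset(L_0,L_2)$,
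$$\int_I\Big(\tfrac1n|v_{j+2}|_{\mathbb E}^2+|\nabla v_j|_{\mathbb E}^2\Big)dx_1\le C_{j,I}.\tag{4.5}$$
Assume this for smaller indices, and differentiate the equation $j$ times in $x_1$.

First test with $-\zeta^2v_j$, where $\zeta\in C_c^\infty(L_0,L_0/4)$. After integration by parts, the third order term is bounded by $\frac Cn\int_{\operatorname{supp}\zeta}(|v_{j+1}|_{\mathbb E}^2+|v_j|_{\mathbb E}^2)\le C$. Since $A$ is positive definite here, we get $\|\zeta\nabla v_j\|_{L^2}\le C$.

Next test with $-\zeta^2v_{j+1}$, where now $\zeta\in C_c^\infty(L_0,L_2)$ equals $1$ on $[L_0/3,L_1]$ and is nonincreasing on $[L_1,L_2]$. Integrate the commutator terms by parts in $x'$ and then in $x_1$. By the induction hypothesis,
$$\int\zeta^2\Big(\tfrac1n|v_{j+2}|_{\mathbb E}^2+\mathcal Q[v_j]-j\int_{\mathbb E}\partial_1A\nabla v_j\cdot\nabla v_j\Big)-\int(\zeta^2)'\,\mathcal T[v_j]\le C\big(1+\|\zeta\nabla v_j\|_{L^2}\big).$$
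The term containing $j$ is nonnegative. The last term on the left is nonnegative on $(L_1,L_2)$, and it is bounded on $(L_0,L_0/3)$ by the first test. This proves (4.5).

A weak limit $\psi\in H^1$ solves (4.1) weakly and is a smooth function of $x_1\in(L_0,L_2)$ with values in $H^1(\mathbb E)$. On each cross section the equation is an elliptic Neumann problem in $x'$, whose right side involves only $F$, $\nabla\psi$ and $\partial_1\nabla\psi$. So smoothness with values in $H^k(\mathbb E)$ implies smoothness with values in $H^{k+1}(\mathbb E)$. Thus $\psi$ is smooth for $x_1>L_0$. Regularity at the entrance follows from Lemma 7.1. ∎

## 5. The uniform estimate and the proof of Theorem 1.2

From now on all constants are independent of $\delta$. Introduce $ds=dx_1/\ell$ and $D=\partial_s=\ell\partial_1$. By (2.7), all $s$-derivatives of $\log\ell$ of positive order are bounded. A *cell* is an interval $J\subset(L_0/2,L_1)$ of $s$-length at most one.

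Let $\Omega_e=(L_0,L_0/3)\times\mathbb E$, and let $d$ be the distance from $x_1$ to $\{L_0,L_0/3\}$. For $t\in\mathbb R$ define
$$[f]=\|f\|_{C^1(\overline{\Omega_e})}+\sum_{j=2}^4\sup_{\Omega_e}d^j|\nabla^jf|,\qquad\|f\|_t=[f]+\sup_J\|\ell^{-t}f\|_{H^4(J\times\mathbb E)}.$$
Sobolev norms over cells are always taken in the variables $(s,x')$. Since $H^4$ is an algebra contained in $C^2$,
$$\begin{gathered}\|fg\|_{t+t'}\le C\|f\|_t\|g\|_{t'},\qquad\|f\|_t\le C\max\{1,\delta^{t'-t}\}\|f\|_{t'},\\|f|+|Df|+|\nabla'f|\le C\ell^t\|f\|_t\quad\text{in }\Omega.\end{gathered}\tag{5.1}$$

We call $\nu>0$ *admissible* if $\kappa\nu(1+\max\{\nu,1\})<\lambda_1$. When $\bar f'(0)>0$, every $\nu>0$ is called admissible. Put $\mu=\nu+\frac m2-1$, and note that $\mu\ge\nu$.

**Proposition 5.1.** *Let $\nu$ be admissible and $\|b\|_m\le\eta$, with $\eta$ small. Then the solution of (4.1) satisfies*
$$\|\partial_1\psi\|_{\nu-m/2}+\|\nabla'\psi\|_\nu+\|\psi\|_{C^{2,1/2}(\overline{\Omega_e})}\le C\big(\|F\|_\mu+\|h\|_{C^{2,1/2}}\big).$$

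We first set up the proof. Let
$$X=\|\partial_1\psi\|_{\nu-m/2}+\|\nabla'\psi\|_\nu,\qquad Y=\|F\|_\mu+\|h\|_{C^{2,1/2}}+\eta X.$$
Apply the interior and Neumann Schauder estimates to $\psi-\psi(x)$ on the ball of radius $d/2$ about $x\in\Omega_e$, rescaled to unit size. This gives
$$[\nabla\psi]\le C\big(\|\psi\|_{C^2(\overline{\Omega_e})}+[F]\big).\tag{5.2}$$
In particular $X<\infty$. It therefore suffices to bound the left side in Proposition 5.1 by $CY$.

The function $F_0=\mathcal L_0\psi=F-b:\nabla^2\psi$ satisfies
$$\|\ell^{-\mu}F_0\|_{L^\infty(\Omega)}+\sup_J\|\ell^{-\mu}F_0\|_{H^3(J\times\mathbb E)}\le CY,\tag{5.3}$$
because $m+(\nu-\frac m2)-1=\mu$. For $0\le j\le4$ put
$$\psi_j=D^j\psi,\qquad e_j=\ell^{-2\nu}\big(\ell^m|\partial_1\psi_j|_{\mathbb E}^2+|\nabla'\psi_j|_{\mathbb E}^2\big).$$

We have $\mathcal L_0=\ell^{-2}KD^2+(\ell^{-1}K_1-\ell^{-2}\ell'K)D+\Delta'$. The coefficients of $D^2$ and $D$, and all their $s$-derivatives, are $O(\ell^{m-2})$. Hence
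$$D^j\mathcal L_0\psi=\mathcal L_0\psi_j+jK_2\,\partial_1\psi_j+r_j,\qquad\ell^{-2\mu}|r_j|_{\mathbb E}^2\le C\sum_{i<j}e_i,\tag{5.4}$$
where, by the definition of $\ell$ and since $m\ge2$,
$$K_2=\ell^2(\ell^{-2}K)'=K'\Big(1-\frac2m\,\frac{K^2}{K^2+\delta^{2m}}\Big)\le0.\tag{5.5}$$

The main step is to prove
$$\int_Je_j\,ds\le CY^2,\qquad0\le j\le4,\tag{5.6}$$
for all cells. We shall use the fact that $|DK|\sim\ell^m$. It shows that a zone $\{t_1\delta^m\le K\le t_2\delta^m\}$, with $t_1<t_2$ fixed, has $s$-length comparable to one.

### 5.1. The estimate in subsonic regions

**Lemma 5.2.** *One has $\|\psi\|_{C^{2,1/2}(\overline{\Omega_e})}+[\nabla\psi]\le CY$. For each $t\in(0,1]$, (5.6) holds on the cells where $K\ge t\delta^m$, with $C$ depending on $t$.*

*Proof.* **Step 1. Decay.** We show that on $[L_0,x_*]$
$$|\langle\partial_1\psi\rangle|\le CY\ell^{\nu-m/2},\qquad|\psi^\perp|_{\mathbb E}\le CY\ell^\nu.\tag{5.7}$$
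The mean satisfies $(RK\langle\partial_1\psi\rangle)'=R\langle F_0\rangle$, and $K(x_*)=0$. Thus $K|\langle\partial_1\psi\rangle|\le CY(x_*-x_1)\ell^\mu$, which gives the first bound by (2.7).

For the second, choose $\kappa'>\kappa$ with $\kappa'\nu(1+\max\{\nu,1\})<\lambda_1$. Let $r=x_*-x_1+\Lambda\delta$, so that $r\sim\ell$. By (2.2), (2.3) and (2.8), both $|K'|$ and $|K_1|$ are at most $2\kappa|x_1|+Cx_1^2+C\delta$. For $\Lambda$ large and $r_0$ small, they are therefore at most $2\kappa'r$ where $r\le r_0$. Integrating from $x_*$ gives $K\le\kappa'r^2$ there. Hence
$$K(r^\nu)''+K_1(r^\nu)'\le\kappa'\nu(1+\max\{\nu,1\})\,r^\nu\quad\text{where }r\le r_0,$$
and Lemma 2.2 applies to $\psi^\perp$. When $\bar f'(0)>0$, apply that lemma with $Z$ constant.

By (5.7), the $L^2$ norm of $\psi$ on $\{x_1<L_0/4\}$ is at most $CY$. The first assertion now follows from Lemma 7.1 and (5.2). It also gives $e_j\le CY^2$ on $[L_0/2,2L_0/5]$.

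**Step 2. Derivatives.** Let $J\subset\{x_1\ge2L_0/5,\ K\ge t\delta^m\}$. Choose $\zeta(x_1)$ equal to $1$ on $J$, with $|\zeta'|\le C/\ell$. We take its support to have bounded $s$-length and to lie in $\{x_1>L_0/2,\ K\ge t\delta^m/2\}$. On this support $K\sim\ell^m$, and $\ell$ varies by a bounded factor.

Testing $\mathcal L_0\psi=F_0$ with $R\zeta^2\psi^\perp$ gives
$$\int\zeta^2\big(\ell^m|\partial_1\psi^\perp|_{\mathbb E}^2+|\nabla'\psi|_{\mathbb E}^2\big)dx_1\le C\int_{\operatorname{supp}\zeta}\big(|\psi^\perp|_{\mathbb E}^2+|F_0|_{\mathbb E}^2\big)dx_1.$$
With (5.3) and (5.7), this is (5.6) for $j=0$.

Let $1\le j\le4$, and assume the result for smaller indices and all $t$. By (5.3) and (5.4), $v=\psi_{j-1}$ solves $K\partial_1^2v+\Delta'v=G$ with $\int_{\operatorname{supp}\zeta}\ell^{-2\mu}|G|_{\mathbb E}^2\,ds\le CY^2$. Testing with $\zeta^2\partial_1^2v$ gives
$$\int\zeta^2\big(\ell^m|\partial_1^2v|_{\mathbb E}^2+|\nabla'\partial_1v|_{\mathbb E}^2\big)dx_1\le C\int_{\operatorname{supp}\zeta}\big(\ell^{-m}|G|_{\mathbb E}^2+\ell^{-2}|\nabla'v|_{\mathbb E}^2\big)dx_1.$$
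Multiply by $\ell^{1-2\nu}$ and use $2-2\nu-m=-2\mu$. Since
$$e_j\le C\ell^{2-2\nu}\big(\ell^m|\partial_1^2v|_{\mathbb E}^2+|\nabla'\partial_1v|_{\mathbb E}^2\big)+Ce_{j-1},$$
we obtain (5.6). ∎

### 5.2. The estimate in transonic regions

**Lemma 5.3.** *The estimate (5.6) holds on all cells.*

*Proof.* We use induction on $j$. Let $\partial$ stand for $D$ or $\nabla'$. The commutator $[D^j,b:\nabla^2]\psi$ is a sum of bounded multiples of
$$\ell^{-1}(\partial^ib)(\partial^k\nabla\psi),\qquad i,k\le4,\quad i+k\le5.$$
In each product one factor carries at most two derivatives $\partial$ and can be estimated in $L^\infty$. So $\ell^{-\mu}$ times the commutator has norm at most $C\eta X$ in $L^2(J\times\mathbb E)$. With (5.4) and the induction hypothesis, this gives
$$\mathcal L\psi_j+jK_2\partial_1\psi_j=G_j,\qquad\sup_J\int_J\ell^{-2\mu}|G_j|_{\mathbb E}^2\,ds\le CY^2.$$

On the region $\{K\le2\delta^m\}$ use the weight
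$$\omega=(\Lambda\delta^m-K)^{-2\nu/m},\qquad a=-\frac{D\omega}\omega=\frac{2\nu}m\,\frac{\ell|K'|}{\Lambda\delta^m-K},$$
with a new constant $\Lambda\ge3$. Uniformly in $\Lambda$, we have $a\le C$ and $a\max\{K,0\}\le C\ell^m/(\Lambda-2)$. For fixed $\Lambda$ we also have $a\ge c_0$ and $\omega\sim\ell^{-2\nu}$. Fix $\Lambda$ large and take $\eta$ small. Then the negative part of $a\mathcal T$ is absorbed by $\ell\mathcal Q$, and
$$\omega\big(a\mathcal T[\psi_j]+\ell\mathcal Q[\psi_j]\big)\ge c_0e_j.$$

Apply (4.3) to $\psi_j$ and multiply by $\ell\omega$. The term containing $K_2$ has a favorable sign by (5.5). Moreover $\ell\omega|G_j|_{\mathbb E}|\partial_1\psi_j|_{\mathbb E}\le C\ell^{-\mu}|G_j|_{\mathbb E}\,e_j^{1/2}$. Thus $y=\omega\mathcal T[\psi_j]$ satisfies
$$Dy+c_0e_j\le C\ell^{-2\mu}|G_j|_{\mathbb E}^2,\qquad|y|\le Ce_j.\tag{5.8}$$

By Lemma 5.2, there is a point $s_0$ in the zone $\{\delta^m\le K\le2\delta^m\}$ with $|y(s_0)|\le CY^2$. From (5.8), $Dy+c_0y\le C\ell^{-2\mu}|G_j|_{\mathbb E}^2$ with a smaller $c_0$. Hence $y\le CY^2$ for all $s\ge s_0$.

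Every cell to the right of $s_0$ lies in an interval $[s_1,s_2]$ of bounded length, with $s_1\ge s_0$ and $K(s_2)\le-\delta^m$. Then $y(s_2)\ge0$, and integrating (5.8) over $[s_1,s_2]$ proves (5.6). ∎

*Proof of Proposition 5.1.* It remains to recover the derivatives in $x'$. For $i+k\le4$ let
$$E_{i,k}=\sup_J\int_J\ell^{-2\nu}\big(\ell^m\|D^i\partial_1\psi\|_{H^k(\mathbb E)}^2+\|D^i\nabla'\psi\|_{H^k(\mathbb E)}^2\big)ds.$$
By (5.6), $E_{i,0}\le CY^2$. We use the identities
$$\ell^{m/2}\nabla'\partial_1\psi=\ell^{m/2-1}D\nabla'\psi,\qquad\Delta'\psi=F_0-\ell^{-1}KD\partial_1\psi-K_1\partial_1\psi,$$
and the Neumann estimate $\|\nabla'v\|_{H^{k+1}(\mathbb E)}\le C\|\Delta'v\|_{H^k(\mathbb E)}$. Since $m\ge2$, we have $\ell^{m/2-1}\le C$ and $\ell^{m-1}\le C\ell^{m/2}$. Together with (5.3), this gives
$$E_{i,k+1}\le C\sum_{i'\le i+1}E_{i',k}+CY^2,\qquad i+k\le3.$$
Induction on $k$ yields $X\le CY$, and the term $\eta X$ is absorbed. ∎

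### 5.3. Proof of Theorem 1.2

**Proposition 5.4.** *Let $\nu$ be admissible and $W\in C^\infty(\overline\Omega)$. Let $\chi\in C^\infty(\overline{\mathbb E})$ and $h\in C^{2,1/2}(\overline{\mathbb E})$ satisfy $\partial_n\chi=\partial_nh=0$. Put*
$$\varrho=\|h-\chi\|_{C^{2,1/2}}+\|F[\chi]-\Delta'\chi-b[\chi]:\nabla^2\chi\|_\mu,$$
$$\eta=\|W\|_m+\|\nabla W\|_{m-1}+\|\nabla\chi\|_m+\|\nabla^2\chi\|_{m-1}+\varrho\max\{1,\delta^{\nu-3m/2}\}.$$
*If $\eta$ is below a constant independent of $\delta$, then (2.4) has a solution with $\psi(L_0,\cdot)=h$ and $\partial_n\psi=0$ on $\Gamma_w$, such that*
$$\|\nabla(\psi-\chi)\|_{\nu-m/2}+\|\psi-\chi\|_{C^{2,1/2}(\overline{\Omega_e})}\le C\varrho,\qquad\|\nabla\psi\|_m\le C\eta.\tag{5.9}$$
*It satisfies (3.2), and its sonic set is a graph with $\|\xi-x_*\|_{C^1}\le C\eta\delta$.*

*Proof.* Set $G[\phi]=F[\chi+\phi]-\Delta'\chi-b[\chi+\phi]:\nabla^2\chi$. Starting from $\phi_0=0$, let $\phi_{n+1}$ solve (4.1) with coefficient $b_n=b[\chi+\phi_n]$, right side $G[\phi_n]$ and entrance value $h-\chi$.

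Suppose that $\|\nabla\phi_n\|_{\nu-m/2}\le C_1\varrho$. By (5.1), $\|\nabla(\chi+\phi_n)\|_m\le CC_1\eta$. The expressions (2.5) are polynomial in $\nabla\psi$, and $\mu=(m-1)+(\nu-\frac m2)$. Hence
$$\|b_n\|_m\le CC_1\eta,\qquad\|G[\phi_n]-G[0]\|_\mu\le CC_1\eta\,\|\nabla\phi_n\|_{\nu-m/2}.$$
For $C_1$ large and then $\eta$ small, Lemma 4.1 and Proposition 5.1 show that all iterates exist and that $\chi+\phi_n$ satisfies (5.9).

In particular $|\nabla^2\phi_n|\le C\eta\ell^{m-1}$. So for $n\ge1$,
$$|(\mathcal L_0+b_n:\nabla^2)(\phi_{n+1}-\phi_n)|\le C\eta\,\ell^{m-1}|\nabla(\phi_n-\phi_{n-1})|.$$
By (4.4) the sequence converges in $H^1(\Omega)$. By (5.9) and compactness it converges in $C^2(\overline\Omega)$. The limit of $\chi+\phi_n$ solves (2.4) and satisfies (5.9). By (5.1), the quantity in (3.2) is at most $C\eta$.

Finally, $|\mathbf u|^2/c^2-1=-K+e$, where $|e|+|De|+|\nabla'e|\le C\eta\ell^m$. This function is negative at the entrance and positive at the exit, and its $x_1$-derivative is comparable to $\ell^{m-1}$. At a zero we have $|K|\le C\eta\ell^m$, so $\ell\sim\delta$ and $|x_1-x_*|\le C\eta\delta$. The implicit function theorem gives $|\nabla'\xi|\le C\eta\delta$. ∎

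We now prove Theorem 1.2, always with $h=\epsilon h_0$. Note that $\|x_1\|_1\le C$, and that $\|f\|_0\le C$ for any fixed smooth $f$. In each case the solution obtained satisfies (3.2), so uniqueness follows from Proposition 3.1.

**Case (i).** Use the convention for $m=1$, with $W=\epsilon\Phi_0$, $\chi=0$ and $\nu=1$. Then $\varrho+\eta\le C\epsilon$, and Proposition 5.4 gives the result.

**Case (ii).** Take
$$V=\bar\Phi+\epsilon\alpha x_1,\qquad W=\epsilon(\Phi_0-\alpha x_1),\qquad\nu=\tfrac m2-1+\theta.$$
This $\nu$ is admissible, $\mu=m-2+\theta$, and $\epsilon\sim\delta^{2m-1}$. By the definition of $\alpha$, there is a unique $\chi$ with
$$\Delta'\chi=-\frac\epsilon{c_*}\big(\partial_1\Phi_0(0,\cdot)-\alpha\big),\qquad\partial_n\chi=0,\qquad\langle\chi\rangle=0.$$
We have $\|U/c(R)^2-1/c_*\|_1\le C$ and $\|\partial_1W+c_*\Delta'\chi\|_1\le C\epsilon$. So $\Delta'\chi$ cancels the leading part of the term $-U\partial_1W/c(R)^2$ in $F[\chi]$. Every other term of the residual contains either $U'W$ or a factor $\epsilon^2$. Hence the residual is at most $C\epsilon$ in $\|\cdot\|_1$, and (5.1) gives
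$$\varrho\le C\epsilon\max\{1,\delta^{3-m-\theta}\}\le C\delta^{m+1},\qquad\eta\le C\epsilon\delta^{-m}+C\varrho\,\delta^{\theta-m-1}\le C\delta^\theta.$$
Proposition 5.4 applies for small $\epsilon$. It gives the sonic surface, the regularity $\varphi\in H^5(\Omega')$, and
$$|\nabla\psi|\le C\epsilon+C\delta^{m+1}\ell^{\theta-1}\le C\delta^{m+\theta},\qquad|\nabla^2\psi|\le C\delta^{m-1+\theta}.$$
Together with (2.7) and (2.8), these bounds prove (1.6).

**Case (iii).** Here $\delta$ is an auxiliary parameter, independent of $\epsilon$. Take
$$V=\bar\Phi+\delta^{2m-1}x_1,\qquad W=\epsilon\Phi_0,\qquad\chi=0,\qquad\nu=\tfrac{3m}2.$$
This $\nu$ is admissible because $\lambda_1>12\kappa$, and $\mu=2m-1$. Since $\Phi_0$ is $x_1^{2m}$ times a smooth function, $\|W\|_{2m}+\|\nabla W\|_{2m-1}\le C\epsilon$. Thus $\varrho+\eta\le C\epsilon$ uniformly in $\delta$.

For small $\epsilon$ we obtain solutions $\psi^\delta$ with $\|\psi^\delta\|_{C^{2,1/2}(\overline{\Omega_e})}\le C\epsilon$ and
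$$|\nabla^j\psi^\delta|\le C\epsilon\,\ell^{m+1-j}\ \text{ in }\Omega'\quad(j=1,2,3),\qquad\int_{\Omega'}|\nabla^4\psi^\delta|^2\le C\epsilon^2\int_{L_0}^{L_1}\ell^{2(m-3)}dx_1.$$
Let $\delta\to0$. A subsequence of $\psi^\delta$ converges in $C^2(\overline\Omega)$, and $U\to\bar u$ in $C^1$. The limit solves (1.4)–(1.5) with the stated estimates. It satisfies (3.2) with $U=\bar u$, since $\bar u'\sim|x_1|^{m-1}$. Finally $|\mathbf u|^2/c^2-1=-\bar K+O(\epsilon|x_1|^m)$, which vanishes exactly on $\{x_1=0\}$. ∎

## 6. The existence and nonexistence of transonic flows under a fixed force

In this section $V=\bar\Phi$, $W=0$ and $\psi=\varphi-\bar\varphi$. Write
$$\rho\mathbf u-\rho_0u_0\mathbf e_1=(\bar\rho\bar K\partial_1\psi,\ \bar\rho\nabla'\psi)+\mathbf N.\tag{6.1}$$
Here $\mathbf N=(N_1,N')$ is a smooth function of $(\bar u,\nabla\psi)$ which vanishes to second order at $\nabla\psi=0$, and $N'=(\rho-\bar\rho)\nabla'\psi$. Equation (1.4) becomes $\bar\rho\mathcal L_0\psi+\operatorname{div}\mathbf N=0$. The mass flux equals $\rho_0u_0|\mathbb E|$ exactly when
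$$\bar\rho\bar K\langle\partial_1\psi\rangle+\langle N_1\rangle=0.\tag{6.2}$$

### 6.1. Proof of Theorem 1.3(a) and (b)

If $\kappa=0$, we may assume $\nu\ge4$. On $[L_0,0)$ we now set $\ell=\sqrt{\bar K}$, $s=\int_{L_0}^{x_1}dx_1/\ell$ and $D=\ell\partial_1$. By §2, $\ell$ is $|x_1|^{m/2}$ times a smooth positive function if $m<\infty$, and it is smooth and flat at $0$ if $m=\infty$.

In both cases $s$ ranges over $[0,\infty)$ and all $D^j\ell'$ are bounded. Moreover $\ell'^2\to\kappa$ and $\ell\ell''\to0$ as $x_1\to0^-$. The operator
$$\mathcal L_0=D^2+(\ell'+\ell\bar\rho'/\bar\rho)D+\Delta'$$
is uniformly elliptic on the half cylinder $[0,\infty)\times\overline{\mathbb E}$, and
$$\ell^{-\nu}\mathcal L_0\ell^\nu\to\kappa\nu(\nu+1)<\lambda_1\quad\text{as }s\to\infty.\tag{6.3}$$
Let $\mathcal C^j_t$ be the space of functions $f$ with $\ell^{-t}f\in C^{j,1/2}([0,\infty)\times\overline{\mathbb E})$.

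**Step 1. The linear problem.** Let $G\in\mathcal C^0_\nu$ and $h\in C^{2,1/2}(\overline{\mathbb E})$ have zero mean over $\mathbb E$, with $\partial_nh=0$. On $\{0<s<n\}$ solve the coercive problem $\mathcal L_0v=G$, with $v=h$ at $s=0$, $v=0$ at $s=n$, and $\partial_nv=0$ on the wall. The solution has zero mean.

By (6.3), Lemma 2.2 applies with $r=\ell$. Combine it with the local Schauder estimates and Lemma 7.1, and let $n\to\infty$. We obtain a solution on the half cylinder with
$$\|v\|_{\mathcal C^2_\nu}\le C\big(\|G\|_{\mathcal C^0_\nu}+\|h\|_{C^{2,1/2}}\big).$$
It is unique in $\mathcal C^2_\nu$ by the maximum principle.

**Step 2. The nonlinear problem.** We seek $v=\psi^\perp\in\mathcal C^2_\nu$ and $z=\langle\partial_1\psi\rangle\in\mathcal C^1_{\nu-1}$ such that
$$\mathcal L_0v=-\bar\rho^{-1}(\operatorname{div}\mathbf N)^\perp,\qquad v|_{s=0}=\epsilon h_0^\perp,\qquad\partial_nv=0,\qquad z=-\frac{\langle N_1\rangle}{\bar\rho\,\ell^2},$$
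where $\mathbf N$ is evaluated at $\nabla v+z\mathbf e_1\in\mathcal C^1_{\nu-1}$. Then $\mathbf N\in\mathcal C^1_{2\nu-2}$. Since $\nu\ge3$,
$$\operatorname{div}\mathbf N\in\mathcal C^0_{2\nu-3}\subset\mathcal C^0_\nu,\qquad\ell^{-2}N_1\in\mathcal C^1_{2\nu-4}\subset\mathcal C^1_{\nu-1}.$$
On a ball of radius $C\epsilon$ these maps have Lipschitz constant $O(\epsilon)$. The contraction principle gives a solution of size $O(\epsilon)$.

The function $\psi=v+\epsilon\langle h_0\rangle+\int_{L_0}^{x_1}z$ satisfies (6.2), and $N'\cdot n=0$ on the wall. So $\bar\varphi+\psi$ solves (1.4)–(1.5) for $x_1<0$. It is subsonic there, because $1-|\mathbf u|^2/c^2=\ell^2+O(\epsilon\ell^{\nu-1})$.

**Step 3. Regularity.** In the variables $(s,x')$, equation (2.4) is uniformly elliptic. It can be read as a homogeneous linear equation for $\psi$ with no zeroth order term, whose coefficients are smooth functions of $s$ and $\ell^{-2}\nabla\psi$ with bounded derivatives. On each unit $s$-interval, $\psi$ minus a constant is $O(\epsilon\ell^\nu)$ in $C^{2,1/2}$. Repeated use of the Schauder estimates gives (1.7).

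As $x_1\to0^-$, $\psi$ tends to a constant, and its derivatives of orders one to three tend to zero. Extend $\psi$ by this constant. The result solves (1.4)–(1.5) in $\Omega$.

This solution satisfies $\|\psi\|_{\mathcal X}\le C\epsilon$ as soon as $\ell^{\nu-4}\in L^2(L_0,0)$. That holds if $\kappa=0$. If $\kappa>0$, it holds for $\nu>\frac72$, and such a $\nu<\beta$ exists precisely when $\lambda_1>\frac{63}4\kappa$. Step 4 shows that the flow does not depend on $\nu$, so (b) follows.

**Step 4. Uniqueness.** For $x_1<0$ we have $|\partial_1\nabla\psi|\le C\epsilon\ell^{\nu-2}$. If $m=2$, then $\bar u'\sim\ell$. If $m\ge3$ and $\bar f$ is monotone near $0$, then $\bar\sigma^2\le C|\bar f|$, and so $\bar u'\sim|\bar f/\bar\sigma|\ge c_0\ell^2$. In both cases (3.2) holds, and Proposition 3.1 applies.

For general $\bar f$, let $\mathbf v=\mathbf u+\mathbf w$ be a transonic flow with the same mass flux and with $|\mathbf v|\le\tilde c$ for $x_1<0$. On $\{x_1=0\}$ one has $\tilde\rho v_1\le\rho_0u_0$, with equality only at $\mathbf v=c_*\mathbf e_1$. Hence $\mathbf w=0$ there, and therefore
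$$\int_{\{x_1<0\}}(\tilde\rho\mathbf v-\rho\mathbf u)\cdot\mathbf w=0.$$
The map $\mathbf u\mapsto\rho\mathbf u$ is strictly monotone on the ball $|\mathbf u|\le c$, so $\mathbf w=0$ for $x_1<0$. Integrating (3.3) over $(0,L_1)$ gives $\mathbf w=0$ for $x_1>0$. ∎

### 6.2. Proof of Theorem 1.3(c)

Here $m=2$ and $\beta\le\frac72$. Let $\psi$ be a solution with $\|\psi\|_{\mathcal X}\le\eta$, where $\eta$ is small. The constants below do not depend on $\epsilon$ or $\eta$.

**Step 1. The section $\{x_1=0\}$ is sonic.** The equation reads
$$(c^2-u_1^2)\,\bar u'=-(c^2I-\mathbf u\otimes\mathbf u):\nabla^2\psi-u_1\bar f.$$
The right side lies in $H^2(\Omega')$. So the $x_1$-derivative of the left side has no jump across $x_1=0$. Since $\bar u''$ jumps there by (2.3), we get $u_1=c$ on $\{x_1=0\}$.

On this section $\partial_1(\rho u_1)=-\rho u_1^{-1}u'\cdot\nabla'u_1$, and the equation becomes $\operatorname{div}'(\rho u_1^{-1}\nabla'\psi)=0$. The Neumann condition gives $\nabla'\psi=0$, and Bernoulli's law then gives $u_1=c_*$. Thus $\nabla\psi=0$ on $\{x_1=0\}$, and (6.2) holds for all $x_1$.

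**Step 2. Vanishing to higher order.** At the sonic state, the Hessian of $\rho u_1$ with respect to $\mathbf u$ is $-\rho c_*^{-1}\operatorname{diag}(\gamma+1,1,1)$. So for $|x_1|$ small, (6.2) gives
$$\bar K\langle\partial_1\psi\rangle\ge c_0|\partial_1\psi|_{\mathbb E}^2.$$
This implies $|\partial_1\psi|_{\mathbb E}\le Cx_1^2$, so $\partial_1^2\psi(0,\cdot)=0$. Hence $x_1^{-2}\partial_1\psi$ converges in $L^2(\mathbb E)$ to $g=\frac12\partial_1^3\psi(0,\cdot)$.

Divide the inequality by $x_1^4$ and let $x_1\to0$ from either side. By (2.3) we find $\pm\kappa\langle g\rangle\ge c_0|g|_{\mathbb E}^2$ for both signs, so $g=0$. Thus $\nabla\psi$, $\nabla^2\psi$ and $\partial_1^2\nabla\psi$ all vanish on $\{x_1=0\}$. Hardy's inequality yields
$$\big\||x_1|^{-3}\nabla\psi\big\|_{L^2(\Omega)}\le C\eta.\tag{6.4}$$

On the sections of $\Omega'$, the trace theorem gives $\|\nabla^3\psi\|_{L^4(\mathbb E)}\le C\eta$. Integrating in $x_1$, we get $\|\nabla^j\psi\|_{L^4(\mathbb E)}\le C\eta|x_1|^{3-j}$ for $j=1,2,3$. Differentiating (2.4) in $x_1$ shows that
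$$|\Delta'\partial_1\psi|\le C\big(|\nabla\psi|+|x_1||\nabla^2\psi|+x_1^2|\nabla^3\psi|+|\nabla^2\psi|^2+|\nabla\psi||\nabla^3\psi|\big).$$
Hence $|\Delta'\partial_1\psi|_{\mathbb E}\le C\eta x_1^2$. The Neumann estimate, the embedding $H^2(\mathbb E)\subset L^\infty$ and the $C^2$ bound on $\psi$ give
$$|\partial_1\psi|\le C\eta x_1^2,\qquad|\nabla\psi|\le C\eta|x_1|\quad\text{in }\Omega.\tag{6.5}$$

**Step 3. A weighted estimate.** This is an estimate of Agmon type [1] on $\Omega_-=\Omega\cap\{x_1<0\}$. Put $\mathbf z=(\sqrt{\bar K}\,\partial_1\psi,\nabla'\psi)$. By (6.5) and (6.2),
$$|N_1|\le C\eta\sqrt{\bar K}\,|\mathbf z|,\qquad|N'|\le C\eta|\mathbf z|,\qquad\sqrt{\bar K}\,|\langle\partial_1\psi\rangle|\le C\eta|\mathbf z|_{\mathbb E}.$$
Since $\kappa\beta^2<\lambda_1$, we can choose $\kappa'>\kappa$ with $\kappa'\beta^2<\lambda_1$. Then choose $r_0<|L_0|/2$ such that $\bar K\le\kappa'x_1^2$ on $[-r_0,0]$. For $0<t<1$ let
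$$\omega=(\min\{|x_1|,r_0\}+t)^{-2\beta},\qquad I=\int_{\Omega_-}\omega\bar\rho\,|\mathbf z|^2.$$
Then $\sqrt{\bar K}\,|\omega'|\le2\beta\sqrt{\kappa'}\,\omega$.

The field (6.1) is divergence free, tangent to the wall, and zero on $\{x_1=0\}$. Test it against the gradient of $\omega(\psi^\perp-\epsilon\zeta h_0^\perp)$, where $\zeta(x_1)$ equals $1$ at $L_0$ and vanishes for $x_1\ge L_0/2$. Using $|\psi^\perp|_{\mathbb E}\le\lambda_1^{-1/2}|\nabla'\psi|_{\mathbb E}$, we obtain
$$\big(1-\beta\sqrt{\kappa'/\lambda_1}-C\eta\big)I\le C\epsilon\sqrt I.$$
Letting $t\to0$ gives
$$\big\||x_1|^{1-\beta}\nabla\psi\big\|_{L^2(\Omega_-)}\le C\epsilon.\tag{6.6}$$

**Step 4. The contradiction.** Let $q$ be an eigenfunction for $\lambda_1$ with $\int_{\mathbb E}h_0q\ne0$, and put $a(x_1)=\int_{\mathbb E}\psi q\,dx'$. Let $y$ solve
$$(\bar\rho\bar Ky')'=\lambda_1\bar\rho y\ \text{ on }[L_0,0),\qquad y(L_0)=0,\quad y'(L_0)=1.$$
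In the variable $\log|x_1|$, this is an exponentially decaying perturbation of a constant coefficient equation with exponents $\beta$ and $-1-\beta$. Hence $|y|+|x_1y'|\le C|x_1|^{-1-\beta}$.

Multiply the equation for $\psi$ by $yq$, integrate over $(L_0,x_1)\times\mathbb E$, and let $x_1\to0^-$. By Step 2 and $\psi\in H^4(\Omega')$,
$$a=o(|x_1|^{7/2}),\qquad|a'|+|\nabla\psi|_{\mathbb E}=o(|x_1|^{5/2}).$$
Since $\beta\le\frac72$, the boundary term $\bar\rho\bar K(a'y-ay')+y\int_{\mathbb E}N_1q$ tends to zero. We are left with
$$\epsilon\,(\bar\rho\bar K)(L_0)\int_{\mathbb E}h_0q\,dx'=\int_{\Omega_-}\mathbf N\cdot\nabla(yq).$$
By (6.4) and (6.6), the right side is bounded in absolute value by
$$C\int_{\Omega_-}|x_1|^{-2-\beta}|\nabla\psi|^2\le C\eta\epsilon.$$
For $\eta$ small this is impossible with $\epsilon>0$. ∎

## 7. Appendix: the regularity at the edge of the entrance

**Lemma 7.1.** *Let $a$ be a symmetric, Lipschitz, uniformly positive definite matrix on $Q=[L_0,t]\times\overline{\mathbb E}$, with $an$ parallel to $n$ on the wall. Let $k(x_1)$ be Lipschitz, $F\in C^{1/2}(Q)$, and $h\in C^{2,1/2}(\overline{\mathbb E})$ with $\partial_nh=0$. Suppose that $\psi\in H^1$ is a weak solution of*
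$$a:\nabla^2\psi+k\,\partial_1\psi=F,\qquad\psi(L_0,\cdot)=h,\qquad\partial_n\psi=0\ \text{ on the wall}.$$
*Then for every $t'<t$,*
$$\|\psi\|_{C^{2,1/2}([L_0,t']\times\overline{\mathbb E})}\le C\big(\|\psi\|_{L^2(Q)}+\|F\|_{C^{1/2}(Q)}+\|h\|_{C^{2,1/2}}\big).$$

*Proof.* Near the wall use coordinates $(x_1,\tau,r)$, where $\tau$ is arc length on $\partial\mathbb E$ and $r$ is the distance to $\partial\mathbb E$. Extend $\psi$, $F$ and $h$ evenly in $r$. The extension of $h$ is $C^{2,1/2}$ because $\partial_nh=0$.

The coefficients of $\partial_r\partial_1$ and $\partial_r\partial_\tau$ vanish at $r=0$, so their odd extensions are Lipschitz. The other leading coefficients extend evenly. Thus the extended function solves weakly a Dirichlet problem on a flat boundary, with Lipschitz leading coefficients and bounded lower order ones. The local theory in [6, Chapters 8 and 9] bounds it in $W^{2,p}$ for all $p<\infty$, and hence in $C^{1,1/2}$.

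In nondivergence form, the only discontinuous coefficient is that of $\partial_r\psi$. Since $\partial_r\psi=0$ at $r=0$, the corresponding term is bounded in $C^{1/2}$ and can be moved to the right side. The Schauder theory [6, Chapter 6 and Theorem 9.19] completes the proof. ∎
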